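\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title{Counting 3-Orientations of Planar Triangulations\\ with the Chromatic Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the 3-orientations, or Schnyder woods, of a planar triangulation $T$ are counted by its chromatic polynomial: there are exactly $|P'(T,2)|/2$ of them. In particular, their number does not depend on the outer face. We use this formula to prove that counting 3-orientations is $\#P$-complete, even for 4-connected triangulations of bounded degree. This settles a problem raised by Felsner and Zickfeld and by Miracle, Randall, Streib and Tetali. The formula also lowers the upper bound on the number of Schnyder woods of an $n$-vertex triangulation from $3.56^n$ to $3^n$. A simpler form of our reduction shows that counting the 2-orientations of a planar quadrangulation is $\#P$-complete as well.
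\end{abstract}

\section{Introduction}

Schnyder woods and proper colorings are two of the most studied structures on a planar triangulation. In this paper we prove that the polynomial which counts the second also counts the first. A triangulation has no proper 2-coloring, so its chromatic polynomial vanishes at $2$. We show that the slope at this root is, up to sign, twice the number of Schnyder woods. This makes deletion and contraction available for counting Schnyder woods, and we use them to determine the complexity of that problem.

\subsection{3-orientations}

Let $T$ be a planar triangulation with $n$ internal vertices. A \emph{3-orientation} directs the $3n$ internal edges so that three of them leave each internal vertex. We write $\Psi(T)$ for the set of 3-orientations. They are in bijection \cite{fo} with the tree decompositions introduced by Schnyder \cite{sch}.

Summed over all triangulations, the number of 3-orientations is $C_nC_{n+2}-C_{n+1}^2$, where $C_n$ is the $n$th Catalan number \cite{bon}. Much less is known for a fixed triangulation. Felsner and Zickfeld \cite{fz} placed the maximum of $|\Psi(T)|$ asymptotically between $2.37^n$ and $3.56^n$. They also noted that $|\Psi(T)|$ can be approximated in randomized polynomial time by the permanent algorithm of Jerrum, Sinclair and Vigoda \cite{jsv}. Miracle, Randall, Streib and Tetali \cite{mrst} analyzed local Markov chains on 3-orientations, and Felsner and Heldt \cite{fh} continued this work.

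The complexity of computing $|\Psi(T)|$ exactly was left open in \cite{fz,mrst}. Hardness is known for other prescribed out-degrees. For example, counting Eulerian orientations is $\#P$-complete for planar graphs \cite{creed}, even 4-regular ones \cite{gw}.

\subsection{Results}

Let $P(G,q)$ be the chromatic polynomial of $G$ and let $P'$ be its derivative in $q$. Our first result is an exact formula.

\begin{Theorem}\label{formula}
If $T$ is a planar triangulation with $n$ internal vertices, then
\[
|\Psi(T)|=\frac{(-1)^n}{2}\,P'(T,2).
\]
\end{Theorem}

For example, the octahedron has chromatic polynomial $q(q-1)(q-2)(q^3-9q^2+29q-32)$. The last factor equals $-2$ at $q=2$, and the octahedron has two 3-orientations.

In general $P(T,q)/(q(q-1)(q-2))$ is an integer polynomial that depends only on the abstract graph, and Theorem~\ref{formula} evaluates it at $2$. The following is therefore immediate.

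\begin{Corollary}
The number $|\Psi(T)|$ is the same for every choice of outer face. It has the same parity as $P(T,4)/24$, the number of 4-colorings of $T$ up to permutations of the colors.
\end{Corollary}

The closest precedent for Theorem~\ref{formula} is due to Greene and Zaslavsky \cite{gz}. For a connected graph, they showed that $|P'(G,0)|$ counts the acyclic orientations with a prescribed unique sink, and that $|P'(G,1)|$ counts the bipolar orientations with prescribed adjacent poles. For triangulations, Theorem~\ref{formula} supplies the next term of this sequence. The derivative at $2$ has been studied before. It is known to be nonzero for simple triangulations (see \cite{woo}), and Tutte \cite{tut73} studied its sum over rooted triangulations. On the triangular lattice, both orientations and colorings are related to loop models \cite{bax69,nie,bax86}. We know of no earlier identification of $|P'(T,2)|/2$ with the number of Schnyder woods.

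Next, we answer the complexity question. All our reductions are polynomial-time Turing reductions.

\begin{Theorem}\label{hard}
There is a constant $\Delta$ such that computing $|\Psi(T)|$ is $\#P$-complete for simple 4-connected planar triangulations of maximum degree at most $\Delta$.
\end{Theorem}

Theorem~\ref{formula} also lets us apply the classical reduction of vertices of degree at most five \cite{bl} to Schnyder woods. This improves the upper bound of \cite{fz}.

\begin{Theorem}\label{upper}
A planar triangulation with $n\geq1$ internal vertices has at most $3^{n-1}$ 3-orientations.
\end{Theorem}

Finally, the bipolar orientations of a 2-connected plane graph correspond to the 2-orientations of an associated quadrangulation \cite{for}. Counting bipolar orientations is known to be hard for general graphs \cite{ann}. Our method covers the planar case.

\begin{Theorem}\label{two}
Counting the bipolar orientations of a planar graph, with the ends of a given edge as poles, is $\#P$-complete. Hence so is counting the 2-orientations of a planar quadrangulation.
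\end{Theorem}

\subsection{Techniques}

To prove Theorem~\ref{formula}, we write $|\Psi(T)|$ as a coefficient of a product over the edges, in the manner of Alon and Tarsi \cite{at}. Because the average out-degree is three, a sum over fourth roots of unity extracts this coefficient exactly. A local identity then shows that an edge flip changes $|\Psi(T)|$ by the same rule that governs the chromatic polynomial. We finish by an induction on flips, as in Tutte's proof of his golden identity \cite{tut70}.

For Theorem~\ref{hard}, we would like to fill quadrilateral faces with gadgets that force opposite corners to have equal colors. No triangulated quadrilateral, and no linear combination of them, does this at $q=2$. We show that pentagons have no such obstruction: by polynomial interpolation \cite{val}, triangulated pentagons simulate every planar constraint on their five corners. We therefore merge each quadrilateral with a neighboring triangle. An invertible ring of triangles then supplies fresh triangles for the next quadrilaterals.

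\section{Preliminaries}

Contractions can create parallel edges, so from now on a \emph{triangulation} is a connected loopless plane multigraph whose faces are all bounded by 3-cycles. We prove Theorem~\ref{formula} in this generality. The vertices and edges of the outer face are \emph{external}, and the others are \emph{internal}. By Euler's formula, a triangulated disc with $k$ boundary edges and $m$ interior vertices has $3m+k-3$ interior edges.

We use three standard facts about chromatic polynomials.
\begin{itemize}
\item[(P1)] $P(G-e,q)=P(G,q)+P(G/e,q)$. Parallel edges may be merged, and a graph with a loop has polynomial $0$.
\item[(P2)] If $G_1$ and $G_2$ intersect in a complete graph $K$, then $P(G_1\cup G_2,q)=P(G_1,q)P(G_2,q)/P(K,q)$.
\item[(P3)] If $G$ contains a triangle, then $q(q-1)(q-2)$ divides $P(G,q)$ in $\Z[q]$.
\end{itemize}
Given a coloring, let $[uv]$ be $1$ if the vertices $u$ and $v$ have the same color, and $0$ otherwise.

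Our reductions start from the following theorem \cite{pro}.

\begin{Theorem}[Provan]
Let $s$ and $t$ lie on a common face of an undirected plane graph whose edges are open independently with given rational probabilities. Computing the probability that an open path joins $s$ to $t$ is $\#P$-hard.
\end{Theorem}

We may take all probabilities to be $1/2$. Indeed, the answer has a known denominator, so it can be recovered after rounding the probabilities to polynomially many bits. An edge with a $k$-bit probability can in turn be replaced by a series-parallel graph with at most $k$ edges of probability $1/2$. Thus the following problem is $\#P$-hard.

\begin{quote}
\textsc{Disconnect}: given a connected loopless plane multigraph $H$ and an edge $e_0=st$, count the sets $A\subseteq E(H)\setminus\{e_0\}$ that contain no path from $s$ to $t$.
\end{quote}

We use interpolation in the following form.

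\begin{Lemma}\label{interp}
Let $V$ be a rational vector space of fixed dimension. Suppose that no nonzero homogeneous polynomial of degree $d$ vanishes at all of $y_1,\dots,y_r\in V$. Given $y\in V$, we can find rationals $c_i$ such that $p(y)=\sum_i c_i\,p(y_i)$ for every homogeneous $p$ of degree $d$. This takes time polynomial in $d$ and the size of the input.
\end{Lemma}

\begin{proof}
The evaluations at the $y_i$ span the dual of the space of these polynomials. So the $c_i$ exist, and they solve a linear system with one equation for each monomial.
\end{proof}

\section{Counting 3-orientations with the chromatic polynomial}

We first determine how $|\Psi(T)|$ changes under an edge flip, and then prove Theorem~\ref{formula} by induction.

\subsection{The effect of an edge flip}

Let $U=\{1,i,-1,-i\}$.

\begin{Lemma}
If $T=(V,E)$ is a triangulation with external vertices $a,b,c$, then
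\begin{equation}\label{roots}
|\Psi(T)|=4^{-|V|}\sum_{x\in U^V} x_a^3x_b^2x_c\prod_{v\in V}x_v\prod_{uv\in E}(x_u+x_v).
\end{equation}
\end{Lemma}

\begin{proof}
Let $F=x_a^3x_b^2x_c\prod_{uv\in E}(x_u+x_v)$. Expanding the product chooses a tail for each edge. So the coefficient of $\prod_v x_v^3$ in $F$ counts the orientations of $E$ with out-degrees $0,1,2$ at $a,b,c$ and out-degree $3$ elsewhere. The three external edges use up the out-degrees of $a,b,c$, and they do so in a unique way. Hence this coefficient is $|\Psi(T)|$.

The right side of \eqref{roots} adds up the coefficients of those monomials of $F$ whose exponents are all $3$ modulo $4$. Now $F$ is homogeneous of degree $|E|+6=3|V|$, so the only such monomial is $\prod_v x_v^3$.
\end{proof}

Let $T$ be simple, and let $e=v_1v_3$ be an internal edge with incident faces $v_1v_2v_3$ and $v_1v_3v_4$. If $v_2$ and $v_4$ are not adjacent, then replacing $e$ by $e'=v_2v_4$ gives a simple triangulation $T'$. We call this a \emph{flip}.

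Write $T/e$ for the triangulation obtained by contracting $e$ and collapsing each of its two incident faces to an edge, and define $T'/e'$ likewise. Neither $e$ nor $e'$ joins two external vertices, so the outer triangle survives both contractions.

\begin{Lemma}\label{flip}
For every flip,
\[
|\Psi(T)|-|\Psi(T')|=|\Psi(T/e)|-|\Psi(T'/e')|.
\]
\end{Lemma}

\begin{proof}
We claim that for all $x_1,x_2,x_3,x_4\in U$,
\begin{multline}\label{local}
(x_1+x_2)(x_2+x_3)(x_3+x_4)(x_4+x_1)\bigl((x_1+x_3)-(x_2+x_4)\bigr)\\
=\frac{4\cdot\one_{x_1=x_3}}{x_1}(x_1+x_2)(x_1+x_4)-\frac{4\cdot\one_{x_2=x_4}}{x_2}(x_2+x_1)(x_2+x_3).
\end{multline}
Both sides change sign under a cyclic shift of the variables. Both are multiplied by $i$ when all four variables are.

Suppose first that $x_1\neq x_3$ and $x_2\neq x_4$, so that the right side is zero. The left side is zero if two cyclically consecutive values are opposite, so assume that none are. If all four values are distinct, then $x_3=-x_1$ and $x_4=-x_2$. If they are not, we may take $x_1=x_2=1$. Then $x_3,x_4\in\{i,-i\}$, and so $x_3=x_4$. In both cases the last factor on the left vanishes.

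Otherwise we may take $x_1=x_3=1$. Both sides vanish if $x_2$ or $x_4$ is $-1$. Up to conjugation and exchanging $x_2$ with $x_4$, four cases remain, and the two sides have the following common values.
\[
\begin{array}{c|cccc}
(x_2,x_4)&(1,1)&(1,i)&(i,-i)&(i,i)\\ \hline
\text{value}&0&8+8i&8&-8+8i
\end{array}
\]
This proves \eqref{local}.

Now apply \eqref{local} with $x_j=x_{v_j}$. Multiply it by $4^{-|V|}x_a^3x_b^2x_c\prod_vx_v$, and by $x_u+x_v$ for each edge $uv$ of $T$ other than $e$ and the four sides of $v_1v_2v_3v_4$. Then sum over $x\in U^V$. By \eqref{roots}, the left side becomes $|\Psi(T)|-|\Psi(T')|$. In the first term on the right, the indicator identifies $v_1$ with $v_3$, and the factor $4/x_1$ removes the weight of one of these two vertices. This term therefore becomes the sum \eqref{roots} for $T/e$. Similarly, the second term becomes $|\Psi(T'/e')|$.
\end{proof}

\subsection{Flips determine the count}

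\begin{proof}[Proof of Theorem~\ref{formula}]
Let $\chi(T)=(-1)^nP'(T,2)/2$.

Suppose first that $T$ has two parallel edges. They form a cycle with a triangular face on each side. The bounded side contains $m\geq1$ vertices, all internal, and only $3m-1$ edges. So $\Psi(T)$ is empty. By (P2) and (P3), $(q-2)^2$ divides $P(T,q)$, so $\chi(T)=0$ too.

For simple $T$ we use induction on $n$. If $n=0$, then $T$ is a triangle and $|\Psi(T)|=\chi(T)=1$. Let $n\geq 1$. For any flip we have $T-e=T'-e'$, so (P1) gives
\[
P(T,q)+P(T/e,q)=P(T',q)+P(T'/e',q).
\]
The two contractions have $n-1$ internal vertices, and therefore
\[
\chi(T)-\chi(T')=\chi(T/e)-\chi(T'/e').
\]
By Lemma~\ref{flip} and the induction hypothesis, flips do not change $|\Psi(T)|-\chi(T)$.

Fix an internal vertex $v$, with neighbors $u_1,\dots,u_d$ in cyclic order. If $d\geq4$, then by planarity $u_1u_3$ and $u_2u_4$ are not both edges. So one of $vu_2$ and $vu_3$ can be flipped, which lowers the degree of $v$. We may thus assume that $d=3$. Then all three edges at $v$ leave $v$ in every 3-orientation, so $|\Psi(T)|=|\Psi(T-v)|$. Also $P(T,q)=(q-3)P(T-v,q)$ and $P(T-v,2)=0$, so $\chi(T)=\chi(T-v)$. The induction hypothesis completes the proof.
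\end{proof}

\section{Counting 3-orientations is $\#P$-complete}

By Theorem~\ref{formula} we can forget the outer face and work on the sphere. Section~\ref{sigs} sets up a calculus for replacing parts of a triangulation and proves Theorem~\ref{upper}. Section~\ref{pents} constructs the gadgets, and Section~\ref{red} gives the reduction.

\subsection{Networks and signatures}\label{sigs}

For $k\in\{4,5\}$, consider functions on the proper colorings of a cycle $v_0\cdots v_{k-1}$. Let $V_k$ be the rational span of $1$ and the indicators $[uv]$, where $u,v$ are nonconsecutive corners. With at least five colors these functions are linearly independent, so $\dim V_4=3$ and $\dim V_5=6$.

A \emph{network} is a connected loopless multigraph $G$ on the sphere with the following properties. Its faces are bounded by cycles of length $3$, $4$ or $5$, and at least one is a triangle. Each face of length $k\geq4$ has numbered corners and carries a \emph{label} in $V_k$.

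Let $Z(q)$ be the sum, over the proper $q$-colorings of $G$, of the product of the labels. Expanding the labels writes $Z$ as a combination of chromatic polynomials of graphs that contain a triangle or a loop. Hence $Z$ is a polynomial with $Z(2)=0$. The \emph{value} of the network is
\[
(-1)^{|V(G)|-3}\,Z'(2)/2 .
\]
It is linear in each label. By Theorem~\ref{formula}, the value of a triangulation $T$ is $|\Psi(T)|$.

A \emph{patch} is a disc bounded by a $k$-cycle, with $k\in\{4,5\}$, and divided into triangles and labeled faces as above. Fix a proper coloring of its boundary, and sum the product of its labels over all proper extensions.

The result is a combination of the basis functions of $V_k$ whose coefficients are polynomials in $q$. To see this, write the constraint on each interior edge $uv$ as $1-[uv]$ and expand. Each term gives a constant, times a power of $q$, times the indicator that the blocks of some noncrossing partition of the corners are monochromatic. The term vanishes if a block contains consecutive corners. For $k\leq5$, every other noncrossing partition consists of singletons and at most one pair.

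If the patch has $m$ interior vertices, its \emph{signature} is the element of $V_k$ obtained by evaluating these coefficients at $q=2$ and multiplying by $(-1)^m$.

\begin{Lemma}\label{subst}
Suppose that a patch is replaced by a single face labeled with its signature. This does not change the signature of a larger patch containing it. Nor does it change the value of a network that has a triangular face outside the patch.
\end{Lemma}

\begin{proof}
The coloring sum of the larger object is $\sum_j p_j(q)Z_j$. Here the $p_j$ are the coefficients of the patch, and $Z_j$ is the coloring sum with the patch replaced by the $j$th basis label. Evaluating coefficients at $2$ gives the first claim. For a network each $Z_j(2)$ is zero, so the derivative at $2$ is $\sum_jp_j(2)Z_j'(2)$. In both cases the sign $(-1)^m$ accounts for the deleted vertices.
\end{proof}

Consider an interior vertex of degree $2$, $3$ or $4$ with distinct neighbors and only triangular faces around it. Summing over its color gives, respectively, $q-2$, $q-3$, or $q-4+[v_0v_2]+[v_1v_3]$, where $v_0,\dots,v_3$ are its neighbors in order. Setting $q=2$ and changing sign gives three rules for computing signatures.
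\begin{itemize}
\item[(R2)] A vertex of degree $2$ makes the signature zero.
\item[(R3)] A vertex of degree $3$ can be deleted.
\item[(R4)] A vertex of degree $4$ can be deleted if we sum over the two diagonals of the resulting quadrilateral.
\end{itemize}
Rule (R3) also preserves the value of a network. So does (R4), provided some other triangular face is present.

For a pentagon we read indices modulo $5$ and put $\delta_j=[v_{j-1}v_{j+1}]$. Let $f_j$ be the signature of the \emph{fan} formed by the two diagonals at $v_j$. Let $w$ be the signature of the \emph{wheel}, in which one interior vertex is joined to all the corners. A proper coloring of the pentagon uses $5-\sum_j\delta_j$ colors, and it has $\delta_{j-1}\delta_{j+1}=0$. Therefore
\[
f_j=1-\delta_{j-1}-\delta_{j+1},\qquad w=3-\sum_j\delta_j .
\]
It follows that
\begin{equation}\label{five}
w=f_{j-1}+f_j+f_{j+1}+\delta_j
\end{equation}
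and that $1=2w-\sum_jf_j$. So $w,f_0,\dots,f_4$ is a basis of $V_5$.

\begin{proof}[Proof of Theorem~\ref{upper}]
We use induction on $n$, and we may assume that $T$ is simple. If $n=1$, there is one 3-orientation. Otherwise choose any vertex of degree at most $5$. If its degree is $3$ or $4$, then (R3) or (R4) expresses $|\Psi(T)|$ as a sum of at most two counts for triangulations with one vertex fewer.

If its degree is $5$, apply \eqref{five} to the wheel around it. The three fans give triangulations with one vertex fewer than $T$. The label $\delta_j$ identifies two corners of the pentagon. This either creates a loop or, after merging two edges, gives a triangulation $T^*$ with two vertices fewer than $T$. Its contribution is thus $0$ or $-|\Psi(T^*)|$. Hence $|\Psi(T)|\leq3\cdot3^{n-2}$.
\end{proof}

\subsection{Triangulated pentagons simulate every label}\label{pents}

We enlarge a pentagonal patch in two ways. Each induces a linear map on $V_5$ by Lemma~\ref{subst}.

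The first way is to glue a quadrilateral along the two sides at $v_j$, with its fourth vertex as the new $j$th corner. Let $E_j$ be the resulting map when the quadrilateral has the diagonal from the old corner to the new one. Let $F_j$ be the map for the other diagonal. Write $g_j=f_{j-1}+f_{j+1}$. Applying (R2)--(R4) to the old corner, and then to the center of the wheel when its degree is $4$, gives
\[
\begin{array}{c|cccc}
y&f_j&f_{j\pm1}&f_{j\pm2}&w\\ \hline
E_jy&w&f_{j\pm1}&f_{j\pm2}+f_{j\mp1}&w+g_j\\
F_jy&g_j&0&f_{j\mp1}&g_j
\end{array}
\]
(the patch for $E_jf_j$ is itself a wheel). In particular, $\pi_j=E_j-F_j$ sends $f_j$ to $w-g_j$ and fixes the other five basis vectors.

The second way is to surround the patch by a \emph{belt} of ten triangles. The belt has an inner cycle $u_0\cdots u_4$, an outer cycle $v_0\cdots v_4$, and edges from each $u_j$ to $v_{j+2}$ and $v_{j+3}$. Let $M$ be the resulting map. It commutes with rotation of the indices.

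Let $L$ be the hyperplane of $V_5$ spanned by $w,f_1,f_2,f_3,f_4$.

\begin{Lemma}\label{belt}
The map $M$ is invertible, and the hyperplanes $L,ML,M^2L,\dots$ are distinct.
\end{Lemma}

\begin{proof}
We first compute $Mf_0$. With the diagonals $u_0u_2$ and $u_0u_3$ in place, $u_1$ and $u_4$ have degree $4$. Applying (R4) to both gives four patches, and in each we apply (R4) once more.
\[
\begin{array}{c|c|c}
\text{diagonals replacing }u_1,u_4&\text{next vertex}&\text{signature}\\ \hline
u_0v_4,\ u_0v_1&u_2&w+E_0w\\
u_0v_4,\ u_3v_2&u_2&E_1w+E_3w\\
u_2v_3,\ u_0v_1&u_3&E_4w+E_2w\\
u_2v_3,\ u_3v_2&u_0&E_1w+E_4w
\end{array}
\]
The first term of the first row also uses (R3). Adding the rows gives
\[
Mf_0=8w+4f_0+2(f_1+f_4)+3(f_2+f_3).
\]
Hence, for each fifth root of unity $\zeta\neq1$, the vector $\hat f_\zeta=\sum_j\zeta^jf_j$ is an eigenvector of $M$ with eigenvalue $2+\zeta^2+\zeta^{-2}$. These eigenvalues are $(3+\sqrt5)/2$ and $(3-\sqrt5)/2$, each twice.

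The four eigenvectors are complemented by the plane of rotation-invariant vectors, which $M$ preserves. This plane is spanned by $w$ and $f=\sum_jf_j$, and $Mf=40w+14f$. Let $\langle x,y\rangle$ be the value of the belt on the sphere, with label $x$ outside and label $y$ inside. This bilinear form is symmetric, since exchanging each $u_j$ with $v_j$ preserves the belt. If $My=0$, then $\langle x,y\rangle=0$ whenever $x$ is a fan or the wheel, by Lemma~\ref{subst}. So it suffices to show that the form is nondegenerate on the plane.

Gluing two wheels along their boundaries gives value $3$, by (R3) and (R4). A wheel and a fan give value $1$. The fans $f_j$ and $f_k$ give value $1$ if $k=j\pm1$. Otherwise they share a diagonal and give $0$. Thus
\[
\langle f,f\rangle=40\cdot5+14\cdot10=340,\qquad
\langle w,f\rang=40\cdot3+14\cdot5=190 .
\]
Also $\langle w,w\rangle$ is an integer, being the number of 3-orientations of the icosahedron. The determinant $340\langle w,w\rangle-190^2$ is not divisible by $17$, so it is nonzero. Hence $M$ is invertible.

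Finally, $L$ is the kernel of the functional $\phi$ that reads off the coefficient of $f_0$. If two of the hyperplanes coincide, then $\phi\circ M^r=c\,\phi$ for some $r\geq1$ and some scalar $c$. Since $\phi(\hat f_\zeta)=1$, this forces $c=((3\pm\sqrt5)/2)^r$ for both signs, which is impossible.
\end{proof}

\begin{Lemma}\label{dense}
Given $d$, we can construct in time polynomial in $d$ a list of triangulated pentagons such that no nonzero homogeneous polynomial of degree $d$ on $V_5$ vanishes at all their signatures. Their vertex degrees are bounded by an absolute constant.
\end{Lemma}

\begin{proof}
We start with quadrilaterals. Write $(a,b)$ for the signature $a(1-[v_0v_2])+b(1-[v_1v_3])$. To \emph{cover} a corner, we add a new corner joined to it and to its two neighbors on the boundary. By (R3) and (R4), covering $v_0$ or $v_2$ turns $(a,b)$ into $(a,a+b)$. Covering $v_1$ or $v_3$ turns it into $(a+b,b)$.

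Begin with the diagonal $v_0v_2$ and cover the corners in cyclic order. The signatures obtained are $(1,1),(2,1),(2,3),(5,3),\dots$. These are pairs of consecutive Fibonacci numbers, and their ratios $b/a$ are distinct. All vertex degrees are at most $6$.

Gluing such a quadrilateral at the $j$th corner of a pentagon applies the map
\[
aE_j+bF_j=a(\pi_j+sF_j),\qquad s=1+b/a .
\]
To build our list, start from the wheel and glue quadrilaterals at the corners $3,2,1,0$, in that order. Choose each from the first $d+1$ quadrilaterals above, in all possible ways. Then add $r$ belts, for each $0\leq r\leq d$. The degrees remain bounded. The signatures have the form $M^r\Phi(t,s_0,\dots,s_3)$ with $t\neq0$, where
\[
\Phi(t,s_0,\dots,s_3)=t\,(\pi_0+s_0F_0)(\pi_1+s_1F_1)(\pi_2+s_2F_2)(\pi_3+s_3F_3)\,w .
\]

The images of $\pi_0$ and $F_0$ lie in $L$, so $\Phi$ takes values in $L$. At $(1,0,0,0,0)$ its derivative in $t$ is $w$. Modulo $w$, its derivatives in $s_0,\dots,s_3$ are
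\begin{align*}
g_0&\equiv f_1+f_4, & \pi_0g_1&\equiv-f_1+f_2-f_4,\\
\pi_0\pi_1g_2&\equiv f_1-f_2+f_3+f_4, & \pi_0\pi_1\pi_2g_3&\equiv-f_1+f_2-f_3 .
\end{align*}
The sums of consecutive vectors in this list are $f_2$, $f_3$ and $f_4$, so the five derivatives span $L$. Over the reals, the image of $\Phi$ therefore contains a nonempty open subset of $L$.

Let $p$ be homogeneous of degree $d$ and vanish on our list. For each $r$, the polynomial $p(M^r\Phi(1,s_0,\dots,s_3))$ has degree at most $d$ in each $s_j$. It vanishes on a grid with $d+1$ values in each coordinate, so it is zero. Thus $p$ vanishes on $M^rL$ for $0\leq r\leq d$. By Lemma~\ref{belt}, $p$ has $d+1$ pairwise nonproportional linear factors, so $p=0$.
\end{proof}

\begin{Lemma}\label{simulate}
Fix a finite subset of $V_5$, and consider networks whose faces are triangles and pentagons with labels in this set. Their values can be computed in polynomial time with an oracle for $|\Psi(T)|$. If the networks have bounded degree, then so do the triangulations queried.
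\end{Lemma}

\begin{proof}
Suppose that a label occurs on $d$ faces. If we replace it on all of them by a variable $y\in V_5$, the value becomes a homogeneous polynomial of degree $d$ in $y$. Apply Lemmas~\ref{interp}, \ref{subst} and~\ref{dense}. They express the value as an explicit combination of the values of polynomially many networks, in which these faces are filled with triangulated pentagons of bounded degree. Repeat this for each of the constantly many labels. The networks that remain are triangulations.
\end{proof}

\subsection{The reduction}\label{red}

\begin{proof}[Proof of Theorem~\ref{hard}]
The problem is clearly in $\#P$. Let $H$ and $e_0=st$ be an instance of \textsc{Disconnect}, with answer $D$. We compute $D$ in four stages.

\medskip\noindent\textbf{Stage 1: bounding the degrees.}
Edges outside the block containing $e_0$ only multiply $D$ by a power of $2$. So we may assume that $H$ is 2-connected and has at least three vertices.

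Replace each vertex of degree $k\geq4$ by a $k$-cycle of new edges, which we call \emph{forced}, attaching one old edge to each vertex of the cycle. We keep the names $s,t$ for the ends of $e_0$. Then triangulate each face of length at least $4$ by a zigzag of new edges, which we call \emph{forbidden}. This adds at most two edges at each corner.

Now $H$ is 2-connected, its degrees are at most $9$, and its faces have length at most $3$. Call a set $A\subseteq E(H)\setminus\{e_0\}$ \emph{allowed} if it contains every forced edge and no forbidden edge. Then $D$ is the number of allowed sets that do not connect $s$ to $t$.

\medskip\noindent\textbf{Stage 2: a network of quadrilaterals.}
Let $R$ be the radial graph of $H$. Its vertices are the vertices and faces of $H$, and it joins each face to the vertices on its boundary. Each edge $uv$ of $H$, with incident faces $\alpha$ and $\beta$, gives a face $u\alpha v\beta$ of $R$.

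We split the face belonging to $e_0$ into two triangles by adding the edge $st$. We label each other face by
\[
[uv]\ \text{ if $uv$ is forced},\qquad
[\alpha\beta]\ \text{ if $uv$ is forbidden},\qquad
[uv]+[\alpha\beta]\ \text{ otherwise}.
\]
Expanding the labels gives $Z(q)=\sum_AP(G_A,q)$, summed over the allowed sets. Here $G_A$ is obtained from $R+st$ by identifying $u$ with $v$ for each edge in $A$, and $\alpha$ with $\beta$ for each edge outside $A\cup\{e_0\}$.

If $A$ connects $s$ to $t$, then $G_A$ has a loop and contributes nothing. Otherwise $e_0$ is a bridge of $A\cup\{e_0\}$, so deleting it does not change the faces of this plane graph. The vertices of $G_A$ are then the components and the faces of the plane graph $(V(H),A)$, and the edges of $R$ record their incidences. The components and faces of a plane graph form a tree under incidence. In this tree, the components of $s$ and $t$ are distinct and have a common neighbor.

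After merging parallel edges, $G_A$ is therefore a triangle with trees attached. Thus $P(G_A,q)=q(q-2)(q-1)^m$ for some $m$, and $P'(G_A,2)=2$. The network has value $\pm D$.

\medskip\noindent\textbf{Stage 3: turning quadrilaterals into pentagons.}
Insert a vertex of degree $3$ into each of the two triangles. By (R3), the value is unchanged. Call a vertex \emph{new} if it is not in $R$. We remove the quadrilateral faces one at a time, maintaining the following invariant: across each side of a quadrilateral face lies either another quadrilateral, or a triangle whose third vertex is new.

While quadrilaterals remain, connectivity of the dual graph and the invariant give a quadrilateral adjacent to such a triangle. Their union is a pentagonal patch. Number its corners so that $v_0$ is the new vertex. The chord $v_1v_4$ imposes nothing when $[v_1v_3]=1$ or $[v_2v_4]=1$. So the signature $y$ of the patch is $\delta_2$, $\delta_3$ or $\delta_2+\delta_3$.

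Replace this patch by a belt whose inner face is labeled $M^{-1}y$, which exists by Lemma~\ref{belt}. The new patch also has signature $y$. The two triangles on $st$ are never used, so they lie outside the patch, and by Lemma~\ref{subst} the value is unchanged. Each side of the patch now borders a triangle of the belt whose third vertex is new. So the invariant still holds.

At the end, all faces are triangles and pentagons, and only three fixed labels occur. Each replacement raises the degrees of its five corners by at most $2$. A vertex of $R$ is such a corner at most nine times, and a new vertex at most twice. So the degrees are bounded.

\medskip\noindent\textbf{Stage 4: calling the oracle.}
By Lemma~\ref{simulate}, we can compute $D$ from the numbers $|\Psi(T)|$ for polynomially many triangulations of bounded degree. If $T$ is not simple, this number is $0$.

If a separating triangle splits a simple $T$ into triangulations $T_1$ and $T_2$, then (P2) and Theorem~\ref{formula} give $|\Psi(T)|=|\Psi(T_1)|\,|\Psi(T_2)|$. Splitting does not increase degrees, and a simple triangulation with no separating triangle is $K_3$, $K_4$ or 4-connected. So an oracle for simple 4-connected triangulations of bounded degree suffices.
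\end{proof}

\subsection{Counting 2-orientations is $\#P$-complete}

The same plan works at $q=1$, where a single edge plays the role of the triangle.

\begin{proof}[Proof of Theorem~\ref{two}]
Membership in $\#P$ is clear. By the theorem of Greene and Zaslavsky, it suffices to reduce \textsc{Disconnect} to computing $P'(G,1)$ for connected planar graphs $G$. (When this derivative is nonzero, its sign is $(-1)^{|V(G)|}$.)

Edges parallel to $e_0$ can be deleted without changing $D$. Call $e_0$ \emph{hard} and the other edges of $H$ \emph{soft}. Given an arbitrary $q$-coloring, a hard edge $uv$ has weight $1-[uv]$ and a soft edge has weight $1+[uv]$. Let $Z(q)$ be the sum over all colorings of the product of the weights. Writing $k(A)$ for the number of components of $(V(H),A)$, we have
\[
Z(q)=\sum_{A\text{ not connecting $s$ to $t$}}q^{k(A)-1}(q-1),
\]
so $Z'(1)=D$. Any coloring sum involving a hard edge vanishes at $q=1$. As in Lemma~\ref{subst}, we may therefore evaluate the coefficients of a gadget at $q=1$ without changing $Z'(1)$.

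While soft edges remain, some soft edge $yz$ is next to a hard edge $xy$ in the rotation at $y$. We have $x\neq z$, because every hard edge other than $e_0$ will have a newly added end. Delete $yz$, and add vertices $z_1,z_2$ with hard edges $xz_1$, $yz_2$, $z_1z_2$, $z_1z$ and $z_2z$. This creates a face $xyz_2z_1$.

If this face is labeled $1$, $[xz_2]$ or $[yz_1]$, and $x,y$ have different colors, then summing over the colors of $z_1,z_2$ gives, respectively,
\[
(q-2)^2-(q-3)(1-[xz]-[yz]),\qquad (q-2)(1-[xz]),\qquad (q-2)(1-[yz]).
\]
At $q=1$, the label $-2-4[xz_2]-3[yz_1]$ therefore gives $1+[yz]$, the weight of the deleted edge. Repeating this step, we obtain a connected plane graph with only hard edges, in which some number $d$ of quadrilateral faces carry this one label. It still has $Z'(1)=D$.

It remains to interpolate. For $\ell\geq2$, fill a quadrilateral with a path of length $\ell$ from $v_0$ to $v_2$, and join its inner vertices to $v_1$ and $v_3$. With $m=q-2+[v_1v_3]$, a proper boundary coloring has
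\[
(-1)^\ell[v_0v_2]+\frac{(m-1)^\ell-(-1)^\ell}{m}
\]
extensions, where the fraction is a polynomial in $m$. Evaluating the coefficients at $q=1$ gives
\[
(-1)^\ell\Bigl([v_0v_2]-\ell\,[v_1v_3]-(2^\ell-1)(1-[v_1v_3])\Bigr).
\]
In a suitable basis of $V_4$, this vector is $\pm(1,\ell,2^\ell)$. If $p$ is a nonzero homogeneous polynomial of degree $d$, then $p(1,\ell,2^\ell)$ is a nonzero sequence in $\ell$. It satisfies a linear recurrence of order $(d+1)^2$ with nonzero characteristic roots, so it cannot vanish at $(d+1)^2$ consecutive values. Lemma~\ref{interp} now expresses $D$ through polynomially many values $P'(G,1)$ with $G$ planar.
\end{proof}

\section{Concluding Remarks}

Our proof of Theorem~\ref{formula} is not bijective. It would be interesting to have an efficient bijection between the Schnyder woods of a triangulation for two different outer faces. The growth rate of the maximum number of Schnyder woods, which lies between $2.37$ and $3$, is still unknown, as is the least degree bound for which Theorem~\ref{hard} holds.

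We have not addressed the mixing questions of \cite{mrst}. Theorem~\ref{formula} does identify the distribution sampled by their edge-flipping chain: at stationarity, the underlying triangulation $T$ has probability proportional to $|P'(T,2)|$. In the other direction, combined with \cite{fz,jsv}, it gives a fully polynomial randomized approximation scheme for $|P'(T,2)|$.

\end{document}
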